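\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent\emph{Proof.}\ }{\hfill$\Box$\vspace{1em}}
\newenvironment{proofclaim}{\noindent\emph{Proof of the claim.}\ }{\hfill$\Diamond$\vspace{1em}}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\Minf{M^{\infty}}
\def\Ginf{G^{\infty}}
\def\Qinf{Q^{\infty}}
\def\Hinf{H^{\infty}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}

\title{Orientations and realizations for toroidal maps:\\
periodic pseudo-triangulations and contact systems of segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

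\begin{document}
\maketitle

\begin{abstract}
We characterize the toroidal maps that can be drawn as doubly periodic pointed pseudo-triangulations. We show that they are also the contact maps of the generic dissections of the flat torus by segments. Such characterizations were known in the plane and for cyclic groups of translations or rotations. On the torus the expected counting conditions are not sufficient: there is exactly one further obstruction, which already occurs with four vertices. A first step is to find an orientation with outdegree $2$ that has directed cycles heading into every open half-plane. Adapting a method of Fusy and L\'ev\^eque, we obtain it by rounding a convex combination of biased orientations. The new obstruction corresponds to the only lattice polygon of width $2$ without an interior lattice point. The orientation then provides barycentric equations that have a periodic solution, and we prove that this solution is an embedding. We also determine which maps become realizable when the lattice of periods may be replaced by a sublattice.
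\end{abstract}

\section{Introduction}

A straight-line drawing is \emph{pointed} if every vertex has an angle larger than $\pi$. In the plane, the pointed drawings with the largest number of edges are the pointed pseudo-triangulations. Streinu~\cite{St} showed that their graphs are Laman graphs: they have $n$ vertices and $2n-3$ edges, and any $k\geq 2$ vertices span at most $2k-3$ edges. Haas et al.~\cite{Ha} proved the converse, that every plane Laman graph can be drawn as a pointed pseudo-triangulation. The same count characterizes the contact graphs of segments in the plane, by a theorem of Thomassen (see~\cite{FO}).

Both objects have doubly periodic versions. Borcea and Streinu~\cite{BS} introduced periodic pseudo-triangulations and proved that they are expansive mechanisms with one degree of freedom. This makes them a source of auxetic structures~\cite{BS2}. Periodic dissections of the plane by segments appear in the dimer model as the T-graphs of Kenyon and Sheffield~\cite{KS}. In both cases one would like to know which toroidal maps occur. Cruickshank and Schulze~\cite{CS} answered the analogous questions, by counting conditions, when the symmetry group is generated by one translation or one rotation. On the flat torus, Cruickshank, Kitson, Power and Shakir~\cite{CKPS} obtained contact representations by circular arcs for a class of sparser maps. To our knowledge both questions have remained open for a lattice of translations.

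The planar proof of~\cite{Ha} places each vertex at a weighted average of some others, following Tutte~\cite{Tu}. The weights are not symmetric, and on the torus such equations generally have no periodic solution~\cite{SF,EL,LWZ}. A solution requires the associated random walk to have zero drift. For a poor choice of the angles larger than $\pi$, no weights achieve this.

Fusy and L\'ev\^eque~\cite{FL} dealt with a similar difficulty in bijective combinatorics. They needed a balanced orientation of a toroidal $d$-angulation. They built orientations that are as \emph{biased} as possible in various directions, took a linear combination in which the biases cancel, and restored integrality inside the resulting homology class.

\subsubsection*{Main results and outline of the article.}
In this article we use the strategy of~\cite{FL} to answer both questions. Define the \emph{slack} of a finite graph $H$ as $s(H)=2|V(H)|-|E(H)|$. Let $M$ be a toroidal map with $n$ vertices and $2n$ edges, and let $\Minf$ be its lift to the plane. We prove (Theorem~\ref{th:main}) that $M$ can be drawn as a periodic pseudo-triangulation if and only if it is the contact map of a periodic system of segments, and that this happens if and only if the following conditions hold.
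\begin{itemize}
\item[(C1)] Every finite subgraph of $\Minf$ with at least one edge has slack at least $3$.
\item[(C2)] Every connected subgraph of $M$ of rank one has slack at least $2$.
\item[(C3)] Every pinched triangle has slack at least $5$.
\end{itemize}
A subgraph has rank one if it winds around the torus in exactly one direction. A \emph{pinched triangle} is a finite subgraph of $\Minf$ on which the projection to $M$ is injective, except that it sends three vertices to the same vertex. The first two conditions are the ones suggested by the plane and the cylinder. The third does not follow from them (Section~\ref{sec:example}).

Section~\ref{sec:unbiased} contains the combinatorial part of the proof. When faces have arbitrary degrees, the notion of balance of~\cite{FL} is no longer adapted, and we look instead for an orientation that is biased in no direction. The homology classes of the orientations fill a lattice polygon, with the biased orientations on its boundary. We need an interior lattice point. Condition~(C2) excludes polygons of width at most one, and (C3) excludes the only other polygon without such a point. The results are stated in Section~\ref{sec:results}, and the geometric part of the proof is given in Section~\ref{sec:proofs}.

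Several other ingredients have known origins. The polygon is the Newton polygon of a dimer model~\cite{KOS}. The lattice width of a similar polytope was used for $3$-coloring in~\cite{BDHL}. Labelings of angles are the combinatorial pseudo-triangulations of~\cite{Ha}. Our study of level sets follows the usual proofs of Tutte's theorem (see~\cite{GGT}), and harmonic functions were used to straighten segments in~\cite{KS,AF}.

\subsubsection*{Sparser maps?}
A periodic pseudo-triangulation always has exactly $2n$ edges, so for these objects the characterization is complete. For segments, having $2n$ edges means that every end of a segment is a contact, so that the system dissects the plane. For pointed drawings and systems of segments with fewer edges, our proof shows that (C1)--(C3) are still necessary. We do not prove that they are sufficient in that case.

\section{Preliminaries}

\subsection{Toroidal maps and constrained orientations}

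A \emph{toroidal map} $G$ is a connected graph embedded in $\RR^2/\ZZ^2$ so that all faces are open disks. Loops and multiple edges are allowed. The group $\ZZ^2$ acts by translations on the lift $\Ginf$, and every closed walk $W$ of $G$ has a \emph{class} $[W]\in\ZZ^2$. The \emph{rank} of a connected subgraph is the rank of the group of classes of its closed walks. We use three standard facts.
\begin{itemize}
\item A connected subgraph of rank zero lifts to an isomorphic copy of itself.
\item A connected subgraph of rank two is a toroidal map, and its closed walks have all possible classes.
\item Two cycles with linearly independent classes share a vertex.
\end{itemize}

For $\alpha:V(G)\to\mathbb{N}$, an \emph{$\alpha$-orientation} gives outdegree $\alpha(v)$ to each vertex $v$. Let $X$ be an orientation, and let $S$ be a finite set of vertices of $G$ or of $\Ginf$. We write $\Out_X(S)$ and $\In_X(S)$ for the numbers of edges leaving and entering $S$, and $e(S)$ for the number of edges with both ends in $S$. If $X$ is an $\alpha$-orientation, then
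\begin{equation}\label{eq:out}
\Out_X(S)=\alpha(S)-e(S).
\end{equation}
By Hakimi's theorem~\cite{Hk}, a finite graph with $|E|=\alpha(V)$ has an $\alpha$-orientation if and only if $e(S)\leq\alpha(S)$ for all $S$. For a toroidal map it is enough to check these inequalities on the finite subsets of $\Ginf$. Indeed, if $S\subseteq V(G)$, then the value of $\alpha-e$ on the lifts of $S$ in an $N\times N$ square is $N^2(\alpha(S)-e(S))+O(N)$. In particular, (C1) implies that all subgraphs of $M$ have nonnegative slack.

\begin{lemma}\label{lem:basic}
Let $M$ be a toroidal map with $n$ vertices and $2n$ edges that satisfies \emph{(C1)}. Then $M$ has a $2$-orientation, $\Minf$ is simple, and every face of $\Minf$ is bounded by a cycle.
\end{lemma}
\begin{proof}
The orientation exists by the above, and a loop or a double edge of $\Minf$ would have slack at most $2$. Suppose that a face visits a vertex $x$ twice. Then some finite nonempty set $S$ with $x\notin S$ has no neighbor outside $S\cup\{x\}$. The edges going out of the vertices of $S$ form a subgraph with $2|S|$ edges and at most $|S|+1$ vertices, which contradicts (C1).
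\end{proof}

\subsection{Pseudo-triangulations and contact systems}

A \emph{drawing} of $M$ is the image of $\Minf$ under a homeomorphism of the plane that commutes with $\ZZ^2$ and sends every edge to a segment. Other lattices of periods are obtained by linear changes of coordinates. In a pointed drawing, each vertex has one \emph{big} angle, larger than $\pi$, and its other angles are \emph{small}, that is, smaller than $\pi$. Subgraphs of a pointed drawing are pointed.

A \emph{pseudo-triangle} is a simple polygon with three small angles, at its \emph{corners}, and with all other angles big. Its other vertices lie in the interior of the triangle spanned by the corners. A \emph{periodic pseudo-triangulation} is a pointed drawing whose faces are pseudo-triangles. If it has $n$ vertices, $m$ edges and $f$ faces, then $2m=n+3f$ and $n-m+f=0$, so $m=2n$ and $f=n$.

A \emph{periodic contact system} is a locally finite, $\ZZ^2$-invariant family of closed segments with the following properties. No three segments have a common point. Two segments are either disjoint or meet in a single point, called a \emph{contact}, which is an end of one and an interior point of the other. Cut off a short tip of the first segment at each contact, regard the tips as edges, and contract the rest of each segment to a vertex. The quotient by $\ZZ^2$ is the \emph{contact map}. Its \emph{natural orientation} directs each edge towards the segment that is touched in its interior.

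\section{Unbiased orientations on the torus}\label{sec:unbiased}

Let $c\in\ZZ^2\setminus\{0\}$. An orientation of a toroidal map $G$ is \emph{biased w.r.t.~$c$} if it has no directed cycle $C$ with $c\cdot[C]>0$. It is \emph{unbiased} if it is biased w.r.t.\ no such $c$. Equivalently, the classes of its directed cycles positively span $\RR^2$.

\subsection{Biased orientations}

Fix an $\alpha$-orientation $X_0$ of $G$. The edges on which another $\alpha$-orientation $X$ differs from $X_0$, directed as in $X$, decompose into directed cycles. The sum of their classes is the \emph{flux} $\varphi(X)\in\ZZ^2$. Reversing a directed cycle $C$ subtracts $[C]$ from the flux. The \emph{flux polygon} $P$ is the convex hull of the fluxes of all $\alpha$-orientations. It may be degenerate.

A \emph{height function of slope $c$} is a map $h:V(\Ginf)\to\ZZ$ such that $h(v+\lambda)=h(v)+c\cdot\lambda$ for all $\lambda\in\ZZ^2$. An example is $h_0(v)=\lfloor c\cdot v\rfloor$. For a directed edge $e$ of $G$, let $dh(e)$ be the increase of $h$ along any lift of $e$. We set
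\[
\up_X(h)=\sum_{e}\max(dh(e),0),
\]
where the edges of $G$ are directed as in $X$. Since $\max(a,0)-\max(-a,0)=a$, any two $\alpha$-orientations satisfy
\begin{equation}\label{eq:up}
\up_{X'}(h)-\up_X(h)=c\cdot(\varphi(X')-\varphi(X)).
\end{equation}

\begin{lemma}\label{lem:biased}
For an $\alpha$-orientation $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $\varphi(X)$ minimizes $z\mapsto c\cdot z$ on $P$;
\item[(ii)] $X$ is biased w.r.t.~$c$;
\item[(iii)] $\up_X(h)=0$ for some height function $h$ of slope $c$.
\end{itemize}
In particular, $X$ is unbiased if and only if $\varphi(X)$ is in the interior of $P$.
\end{lemma}
\begin{proof}
Reversing a directed cycle with $c\cdot[C]>0$ decreases $c\cdot\varphi$, so (i) implies (ii). Assume (ii), and let $h(v)$ be the maximum of $h_0$ over the vertices reachable from $v$ in $\Ginf$. This maximum is finite, because a directed walk of $G$ decomposes into a path and directed cycles. The function $h$ has slope $c$ and does not increase along edges, which gives (iii). Finally, (iii) implies (i) by~\eqref{eq:up}.
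\end{proof}

\subsection{Convex combinations and integrality}

The polygon $P$ is the convex hull of the fluxes of the biased orientations. The next lemma turns a convex combination of them back into an orientation, without changing its flux. It plays the role of the ``integrality by minimality'' step of~\cite{FL}, and uses face potentials as in~\cite{Pr}.

\begin{lemma}\label{lem:round}
Every point of $P\cap\ZZ^2$ is the flux of an $\alpha$-orientation.
\end{lemma}
\begin{proof}
Encode an orientation by the vector $x\in\{0,1\}^{E}$ that indicates where it differs from $X_0$. It is an $\alpha$-orientation of flux $z$ if and only if $x$ is a circulation on $X_0$ of class $-z$.

Let $z\in P\cap\ZZ^2$. A convex combination of such vectors gives a circulation $x\in[0,1]^E$ of class $-z$. Let $y$ be any integer circulation of the same class. Then $x-y$ is a boundary: there is a real function $\psi$ on the faces such that $x=y+\partial\psi$, where $\partial\psi(e)$ is the value on the left of $e$ minus the value on its right. The circulation $x'=y+\partial\lfloor\psi\rfloor$ is integral and has class $-z$. It differs from $x$ by less than $1$ on every edge, so $x'\in\{0,1\}^E$.
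\end{proof}

We need the classification of lattice polygons without interior lattice points.

\begin{theorem}[\cite{Ar,Ra}]\label{th:hollow}
Let $P$ be the convex hull of a finite nonempty subset of $\ZZ^2$, with no point of $\ZZ^2$ in its interior. Then either there is a primitive $c\in\ZZ^2$ such that $z\mapsto c\cdot z$ varies by at most $1$ on $P$, or an affine automorphism of $\ZZ^2$ maps $P$ to the triangle with vertices $(0,0),(2,0),(0,2)$.
\end{theorem}

We call $(c_1,\ldots,c_r)$ a \emph{frame} in two cases: when $r=2$, $c_1$ is primitive and $c_2=-c_1$; and when $r=3$, $(c_1,c_2)$ is a basis of $\ZZ^2$ and $c_3=-c_1-c_2$.

\begin{proposition}\label{prop:dicho}
Assume that $G$ has an $\alpha$-orientation but no unbiased one. Then there are height functions $h_1,\ldots,h_r$, whose slopes form a frame, such that every $\alpha$-orientation $X$ satisfies
\[
\up_X(h_1)+\cdots+\up_X(h_r)\leq r-1 .
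\]
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:biased} and~\ref{lem:round}, $P$ has no interior lattice point. Take the frame $(c,-c)$ in the first case of Theorem~\ref{th:hollow}, and the three primitive inner normals of $P$ in the second case. For each $i$, take an $\alpha$-orientation biased w.r.t.~$c_i$, and let $h_i$ be given by Lemma~\ref{lem:biased}(iii). By~\eqref{eq:up},
\[
\up_X(h_i)=c_i\cdot\varphi(X)-\min_{z\in P}c_i\cdot z .
\]
The sum of these terms is at most $1$ in the first case, and is equal to $2$ in the second.
\end{proof}

\subsection{Existence of unbiased $2$-orientations}

Let $h_1,\ldots,h_r$ be height functions whose slopes form a frame. Their sum $g$ has slope zero, so it is a function on the vertices of the toroidal map. The \emph{bottom subgraph} $B$ consists of the vertices where $g$ is minimum, and of the edges between them on which all the $dh_i$ vanish. Its components have rank at most one if $r=2$, and rank zero if $r=3$.

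\begin{lemma}\label{lem:bottom}
In a $2$-orientation $O$, exactly $s(B)$ edges have their tail in $B$ without belonging to $B$. Each of them has $dh_i>0$ for some $i$. Hence $s(B)\leq\sum_i\up_O(h_i)$.
\end{lemma}
\begin{proof}
The count is immediate. An edge $e$ with its tail in $B$ has $\sum_i dh_i(e)\geq 0$. If no term is positive, then all terms vanish and $e$ belongs to $B$.
\end{proof}

\begin{proposition}\label{prop:2ori}
A toroidal map $M$ with $n$ vertices and $2n$ edges that satisfies \emph{(C1)--(C3)} has an unbiased $2$-orientation.
\end{proposition}
\begin{proof}
By (C1) and (C2), $M$ has no loop, and its connected subgraphs of rank at most one have slack at least $2$. Take any $2$-orientation of $M$, and let $K$ be a strongly connected component with no outgoing edge. Then $s(K)=0$, so $K$ has rank two and is a toroidal map. Let $O$ be the induced orientation of $K$. It is enough to find an unbiased $2$-orientation of $K$, since we can substitute it for $O$. Suppose that there is none. Let $h_1,\ldots,h_r$ be given by Proposition~\ref{prop:dicho} for $K$, and let $B$ be the bottom subgraph.

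By Lemma~\ref{lem:bottom}, $s(B)\leq r-1$, while each component of $B$ has slack at least $2$. Hence $r=3$, and $B$ is connected, of rank zero and of slack $2$. By (C1), $B$ is a single vertex $v$. Write $dh=(dh_1,dh_2,dh_3)$, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be the unit vectors of $\ZZ^3$.

\begin{claim}
Every edge not incident to $v$ has $dh=0$. Every edge incident to $v$, traversed away from $v$, has $dh\in\{\epsilon_1,\epsilon_2,\epsilon_3\}$.
\end{claim}
\begin{proofclaim}
Each of the two edges going out of $v$ contributes at least $1$ to $\sum_i\up_O(h_i)\leq 2$. So each contributes exactly $1$, and all other edges of $O$ have $dh\leq 0$ in every coordinate. The function $g$ is minimum only at $v$, so it increases along these two edges. They therefore have $dh=\epsilon_i$ for some $i$, and their heads have $g=g(v)+1$.

Since $O$ is strongly connected, every vertex $u\neq v$ is reached from one of these heads by a directed path avoiding $v$. The function $g$ does not increase along this path, so $g(u)=g(v)+1$. Thus an edge not incident to $v$ has $dh\leq0$ with sum $0$, and an edge entering $v$ has $dh\leq 0$ with sum $-1$.
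\end{proofclaim}

As $(c_1,c_2)$ is a basis, each vertex of $K$ has exactly one lift with any given value of $(h_1,h_2)$. Lift each vertex $u\neq v$ at the value $(0,0)$, and let $\Delta$ consist of these lifts and their incident edges. By the claim, $\Delta$ contains exactly one lift of each edge of $K$. Its only other vertices are lifts of $v$, with values among $(-1,0)$, $(0,-1)$ and $(0,0)$. All three occur, because $K$ has rank two. So $\Delta$ is a pinched triangle of slack $s(K)+4=4$, which contradicts (C3).
\end{proof}

\subsection{Unbiased labelings}

The \emph{angular map} $Q$ of $M$ has one vertex for each vertex and for each face of $M$. It has one edge for each angle of $M$, joining the vertex and the face of that angle. A \emph{labeling} is an orientation of $Q$ in which the vertices of $M$ have outdegree $1$ and the faces of $M$ have outdegree $3$. A pseudo-triangulation gives a labeling, in which each vertex points to the face containing its big angle and each face points to its corners. We use the words ``big'' and ``corner'' in the same way for any labeling.

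To compare labelings with $2$-orientations we count the edges leaving large polygons. Given a frame and a large integer $N$, let
\[
\Pi_N=\begin{cases}
\{x:\ c_1\cdot x\leq 0,\ \ c_2\cdot x\leq 0,\ \ c_3\cdot x\leq N\}&\text{if }r=3,\\
\{x:\ 0\leq c_1\cdot x\leq\sqrt N,\ \ 0\leq c'\cdot x\leq N\}&\text{if }r=2,
\end{cases}
\]
where $(c_1,c')$ is a basis of $\ZZ^2$. This polygon has $r$ \emph{long sides}. The $i$th one has outer normal $c_i$ and is a translate of $[0,N\lambda_i]$, where $\lambda_i$ generates $\{\lambda\in\ZZ^2:c_i\cdot\lambda=0\}$. A sequence $(S_N)$ of sets of vertices of $\Ginf$ \emph{fits} if $S_N$ agrees with $\Pi_N$ on all vertices at distance more than a fixed constant from $\partial\Pi_N$.

\begin{lemma}\label{lem:perim}
Let $X$ be an orientation of a toroidal map $G$, and fix a frame.
\begin{itemize}
\item[(a)] If $h_1,\ldots,h_r$ have the slopes of the frame, then some fitting sequence satisfies $\Out_X(S_N)\leq N\sum_i\up_X(h_i)+o(N)$.
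\item[(b)] If $X$ is unbiased and $(S_N)$ fits, then $\Out_X(S_N)$ and $\In_X(S_N)$ are both at least $rN-o(N)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) In the definition of $\Pi_N$, replace the inequality $c_i\cdot x\leq t_i$ of the $i$th long side by $h_i(x)\leq t_i$. This defines $S_N$. The lifts of an edge $e$ along which $h_i$ passes from at most $t_i$ to more than $t_i$ form $\max(dh_i(e),0)$ orbits under $\ZZ\lambda_i$. At most $N+O(1)$ edges of each orbit are incident to $S_N$. If $r=2$, the two short sides account for $O(\sqrt N)$ further edges.

(b) Let $C$ be a directed cycle with $c_i\cdot[C]>0$, and let $L$ be a lift of $C$. The lines $L+j\lambda_i$, for $j\in\ZZ$, are distinct lifts of $C$, so they are pairwise disjoint. At least $N-O(1)$ of them contain an edge that leaves $S_N$ within bounded distance of the $i$th long side, and away from the other sides. Summing over $i$ gives the bound on $\Out_X$. For $\In_X$, use cycles with $c_i\cdot[C]<0$.
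\end{proof}

For the rest of this section, $M$ has $2n$ edges and satisfies (C1), and $O$ is a $2$-orientation of $M$. For a finite set $S$ of vertices of $\Qinf$, let $\delta(S)=\alpha(S)-e(S)$, where $\alpha$ is $1$ on the vertices of $\Minf$ and $3$ on its faces.

\begin{lemma}\label{lem:euler}
Let $S$ contain at least one face. Let $H$ be a component of the union of the boundaries of the faces in $S$. Let $U$ be the set of vertices of $\Minf$ strictly enclosed by the outer boundary of $H$. Then $\delta(S)\geq 3+\In_O(U)$.
\end{lemma}
\begin{proof}
Removing from $S$ a vertex incident to no face of $S$ does not increase $\delta$. Neither does adding a vertex incident to a face of $S$. So we may assume that $S$ consists of a set $F$ of faces together with their vertices. In this case
\[
\delta(S)=\sigma(F):=|V(F)|-\sum_{f\in F}(\deg f-3).
\]
This quantity is additive over the components of the union of the boundaries. So it is enough to treat the case where this union is $H$.

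Consider a bounded face of $H$ that is not in $F$. Let $b$ be the length of its boundary, and let $k'$ and $e'$ be the numbers of vertices and edges of $\Minf$ inside it. It contains $1-k'+e'$ faces of $\Minf$, of total degree $2e'+b$. Adding them to $F$ changes $\sigma$ by $3-(2k'+b-e')$. The $b$ boundary edges are distinct, since each has a face of $F$ on its other side. So the closure of this face is a subgraph of slack at most $2k'+b-e'$, and by (C1) the change is nonpositive.

We may therefore assume that all bounded faces of $H$ are in $F$. Let $H$ have $k$ vertices, $e$ edges and an outer boundary of length $b$. Euler's formula gives $\sigma(F)=3+b+e-2k$. The outer boundary edges, the edges with their tail in $U$, and the edges entering $U$ are all distinct. Hence $e\geq b+2|U|+\In_O(U)$. Since $k\leq b+|U|$, the result follows.
\end{proof}

\begin{proposition}\label{prop:label}
If $M$ has $n$ vertices and $2n$ edges, satisfies \emph{(C1)}, and has an unbiased $2$-orientation $O$, then it has an unbiased labeling.
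\end{proposition}
\begin{proof}
The map $M$ has $n$ faces and $4n$ angles, and $\delta\geq 0$ by Lemma~\ref{lem:euler}. So $M$ has a labeling $X$. Suppose that no labeling is unbiased. By Proposition~\ref{prop:dicho} and Lemma~\ref{lem:perim}(a), there are a frame and a fitting sequence $(S_N)$ in $\Qinf$ such that
\[
\delta(S_N)=\Out_X(S_N)\leq (r-1)N+o(N).
\]
For a suitable constant $\kappa$, all faces that meet the convex set of points at distance more than $\kappa$ from the complement of $\Pi_N$ belong to $S_N$. Their boundaries lie in a single component $H$. The corresponding sets $U_N$ of Lemma~\ref{lem:euler} form a fitting sequence in $\Minf$. By Lemmas~\ref{lem:euler} and~\ref{lem:perim}(b), $\delta(S_N)\geq\In_O(U_N)\geq rN-o(N)$. This is a contradiction.
\end{proof}

\section{Realizability results}\label{sec:results}

\subsection{Characterization of the realizable maps}

\begin{theorem}\label{th:main}
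Let $M$ be a toroidal map with $n$ vertices and $2n$ edges. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ can be drawn as a periodic pseudo-triangulation;
\item[(ii)] $M$ is the contact map of a periodic contact system of segments;
\item[(iii)] $M$ satisfies \emph{(C1)}, \emph{(C2)} and \emph{(C3)};
\item[(iv)] $M$ satisfies \emph{(C1)} and has an unbiased $2$-orientation.
\end{itemize}
\end{theorem}

Proposition~\ref{prop:2ori} shows that (iii) implies (iv). The other implications are proved in Section~\ref{sec:proofs}.

\subsection{The third condition cannot be dropped}\label{sec:example}

Let $\Delta$ be the hexagon $v_1\,a\,v_2\,b\,v_3\,c$ with the two chords $ab$ and $bc$. Draw it in the triangle with corners $v_1=(0,0)$, $v_2=(1,0)$, $v_3=(0,1)$, with $a,b,c$ in the interior. Its translates form the lift of a toroidal map $M$ with $4$ vertices and $8$ edges. The pinched triangle $\Delta$ has slack $4$, so $M$ has neither kind of realization.

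We check that $M$ satisfies (C1) and (C2). For a subgraph $\Gamma$ of $\Delta$, let $\eta(\Gamma)=|E(\Gamma)|-2|V(\Gamma)\cap\{a,b,c\}|$. By inspection:
\begin{itemize}
\item $\eta(\Gamma)\leq 2$ in all cases;
\item $\eta(\Gamma)\leq 0$ if $\Gamma$ misses some $v_i$;
\item $\eta(\Gamma)\leq -1$ if $\Gamma$ has an edge and contains at most one $v_i$.
\end{itemize}
A connected subgraph of $M$ of rank one is the image of some $\Gamma$ in which no component contains all three $v_i$. Its slack is $2-\eta(\Gamma)\geq 2$, so (C2) holds.

Now take a finite subgraph of $\Minf$ with an edge and with $w$ lattice points. Its slack is $2w-\sum\eta$, where the sum is over its intersections with the translates of $\Delta$. Let $t$ be the number of these intersections that contain three lattice points. If $t\geq1$, then $w\geq t+2$: besides the $t$ lower left corners, the $t$ triangles have a topmost and a rightmost corner. The slack is then at least $4$. If $t=0$, the slack is at least $4$ when $w\geq2$ and at least $3$ when $w=1$. When $w=0$ the subgraph is a forest. So (C1) holds.

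\subsection{Relaxing the periodicity}

The obstruction (C3) disappears if we only ask for invariance under a sublattice.

\begin{corollary}\label{cor:sub}
Let $M$ be a toroidal map with $n$ vertices and $2n$ edges. The following are equivalent:
\begin{itemize}
\item[(i)] for some subgroup $\Lambda$ of finite index in $\ZZ^2$, the map $\Minf/\Lambda$ has the realizations of Theorem~\ref{th:main};
\item[(ii)] the map $\Minf/(3\ZZ)^2$ has these realizations;
\item[(iii)] $M$ satisfies \emph{(C1)}, and its connected subgraphs of rank one have slack at least $1$.
\end{itemize}
\end{corollary}
\begin{proof}
Clearly (ii) implies (i). A subgraph of rank one and of nonpositive slack lifts to such a subgraph in every finite cover, so (i) implies (iii) by Theorem~\ref{th:main}.

Assume (iii), and let $P$ be the flux polygon of the $2$-orientations of $M$. Suppose that $P$ has empty interior. Then a $2$-orientation is biased w.r.t.\ both $c$ and $-c$, for some primitive $c$. Lemmas~\ref{lem:biased} and~\ref{lem:bottom} give a bottom subgraph of slack $0$ whose components have rank at most one, contradicting (iii).

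So $P$ contains a nondegenerate lattice triangle, and $3P$ has an interior lattice point. Lifting orientations to $\Minf/(3\ZZ)^2$ multiplies fluxes by $9$, hence by $3$ in the natural basis of $(3\ZZ)^2$. The flux polygon of this cover therefore contains $3P$. By Lemmas~\ref{lem:round} and~\ref{lem:biased}, the cover satisfies condition (iv) of Theorem~\ref{th:main}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proofs}

\subsection{Necessity of the conditions}

We first record what a failure of (C3) implies for orientations.

\begin{lemma}\label{lem:pinched}
Assume that $M$ satisfies \emph{(C1)} and \emph{(C2)} but not \emph{(C3)}. Then $M$ contains a toroidal map $H$ of slack $0$ with the following property. There are height functions $h_1,h_2,h_3$ on $\Hinf$, whose slopes form a frame, such that $\sum_i\up_O(h_i)=2$ for every $2$-orientation $O$ of $H$.
\end{lemma}
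\begin{proof}
Let $\Delta$ be a pinched triangle of slack at most $4$, containing the lifts $v_1,v_2,v_3$ of $v$. Its image $H$ has slack $s(\Delta)-4\leq 0$. All subgraphs of $M$ have nonnegative slack, so every component of $H$ has slack $0$, and hence rank two. Thus $H$ is connected and is a toroidal map. It follows that $v_1-v_3$ and $v_2-v_3$ form a basis of $\ZZ^2$.

Set $h=(h_1,h_2,h_3)$ to be $-\epsilon_i$ at $v_i$ and $0$ at the other vertices of $\Delta$. This extends uniquely to three height functions, and their slopes form a frame. The map $H$ has no loop, by (C1) and (C2). So an edge contributes $1$ to $\sum_i\up_O(h_i)$ if its tail is $v$, and contributes $0$ otherwise.
\end{proof}

\subsubsection{Contact systems: (ii) implies (iii)}

Call an end of a segment \emph{free} in a subsystem if it is not interior to a segment of that subsystem. We use the following observation. If a subsystem lies in a closed half-plane and meets its boundary line, then it has a free end on that line. Indeed, if a segment lies on the line we take one of its ends, and otherwise we take any point of the subsystem on the line.

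The slack of a subgraph is at least the number of free ends of the corresponding subsystem. A finite subsystem with a contact is not contained in a line. Its convex hull has at least three vertices, and they are free ends. This gives (C1). A connected subgraph of rank one lifts to a periodic subsystem lying in a strip. Each side of the thinnest such strip carries a free end, which gives (C2).

Suppose that (C3) fails, and apply Lemma~\ref{lem:pinched}. The natural orientation $O$ of $H$ is a $2$-orientation, since $s(H)=0$. So $\up_O(h_i)=0$ for some $i$. The segments of $\Hinf$ with $h_i\leq0$ then form a subsystem without free ends. This subsystem is invariant under $\lambda_i$, and $x\mapsto c_i\cdot x$ is bounded above on it. Hence this function attains its maximum on the subsystem, which contradicts the observation.

\subsubsection{Pseudo-triangulations: (i) implies (iii)}

Let $\Gamma$ be a finite connected subgraph of a pointed drawing, with $k$ vertices and $e\geq1$ edges. Let $o(\Gamma)$ be the number of its small angles in the outer face. There are $2e$ angles, of which $k$ are big, and each of the $e-k+1$ bounded faces has at least three small angles. Hence
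\begin{equation}\label{eq:angles}
s(\Gamma)\geq 3+o(\Gamma),
\end{equation}
which gives (C1).

A connected subgraph of rank one, with $k$ vertices and $e$ edges, lifts to a pointed drawing on a flat cylinder. It has $e-k$ bounded faces and two unbounded faces. Each unbounded face has a small angle, at a vertex of its boundary that is furthest from the end of the cylinder contained in that face. So $2e\geq k+3(e-k)+2$, which gives (C2).

Suppose that (C3) fails, and apply Lemma~\ref{lem:pinched}. Let $H$ have $k$ vertices. It has $k$ faces, bounded by cycles (Lemma~\ref{lem:basic}), and it has $3k$ small angles. So its drawing is a pseudo-triangulation. Let $X$ be the associated labeling.

\begin{claim}
The labeling $X$ is unbiased.
\end{claim}
\begin{proofclaim}
Otherwise, some height function $h$ of slope $c\neq0$ does not increase along the edges of $X$. Among the vertices of $\Hinf$ with $h\leq0$, choose one, $u$, that maximizes $c\cdot u$. The three corners of the face containing the big angle of $u$ also have $h\leq 0$. But $u$ is in the interior of the triangle that they span, a contradiction.
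\end{proofclaim}

Let $O$ be a $2$-orientation of $H$. By Lemma~\ref{lem:perim}(a) and~\eqref{eq:out}, some fitting sequence in $\Hinf$ induces subgraphs of slack at most $2N+o(N)$. One component $\Gamma_N$ of the $N$th subgraph contains all vertices of $\Pi_N$ that are far enough from $\partial\Pi_N$. All components have positive slack, so $s(\Gamma_N)\leq 2N+o(N)$.

Let $S_N$ be the set of vertices and faces of $\Hinf$ strictly enclosed by the outer boundary of $\Gamma_N$. This is a fitting sequence in the angular map. An edge of $X$ that enters $S_N$ starts at a vertex of this outer boundary whose big angle is enclosed. Such a vertex has a small angle in the outer face of $\Gamma_N$. By~\eqref{eq:angles},
\[
\In_X(S_N)\leq o(\Gamma_N)\leq 2N+o(N).
\]
This contradicts Lemma~\ref{lem:perim}(b), which gives $\In_X(S_N)\geq 3N-o(N)$.

\subsection{Equilibrium positions}

From now on $M$ satisfies (iv). We fix an unbiased $2$-orientation $O$ and, by Proposition~\ref{prop:label}, an unbiased labeling $X$. We treat the two realizations together. In each case there are \emph{points} and \emph{hosts}. Every point has one host, and every host has two or three points as its \emph{corners}.

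\emph{Pseudo-triangulations.} The points are the vertices of $M$ and the hosts are its faces. The host of a vertex is the face that contains its big angle in $X$. A \emph{model} of a host is a pseudo-triangle with the same boundary cycle and the same corners.

\emph{Segments.} Replace each vertex $u$ of $M$ by an arc $\gamma_u$ that follows the two edges going out of $u$. Let the ingoing edges end at distinct interior points of $\gamma_u$, keeping their sides and their order on each side. This gives a toroidal map $\hat M$ whose vertices have degree $3$ and correspond to the edges of $M$. The points are the vertices of $\hat M$ and the hosts are the arcs. The host of a point is the arc that contains it in its interior, and the corners of an arc are its ends. A \emph{model} of an arc is a segment with distinct marked points in the prescribed order.

In both cases a model expresses each hosted point as a convex combination of the corners, with positive coefficients. Let $D$ be the digraph in which each point is directed to its host and each host is directed to its corners. It is $X$ in the first case, and it is $O$ with all edges subdivided in the second. So $D$ is unbiased. Every finite nonempty set of vertices of its lift has an outgoing edge, by Lemma~\ref{lem:euler} in the first case and by (C1) in the second.

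\begin{lemma}\label{lem:sink}
The digraph $D$ has a unique strongly connected component $K$ with no outgoing edge. This component contains all non-contractible directed cycles, and carries a positive circulation of class zero.
\end{lemma}
\begin{proof}
Let $K$ be such a component. It contains a non-contractible directed cycle $C$, since otherwise it would lift to a finite set with no outgoing edge. A directed cycle that meets $K$ lies in $K$. As $D$ is unbiased, it has a directed cycle $C'$ whose class is independent of $[C]$. This cycle meets $C$, so it lies in $K$. Every non-contractible directed cycle meets $C$ or $C'$, so it lies in $K$ too. In particular $K$ is unique.

Take any positive circulation on $K$. The classes of the directed cycles of $K$ positively span $\RR^2$. So we can cancel its class by adding a nonnegative combination of these cycles.
\end{proof}

\begin{lemma}\label{lem:model}
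Give nonnegative weights, not all zero, to the points of a host. Let $q$ be a convex combination of the corners with positive coefficients. Then the host has a model in which the weighted barycenter of its points is $q$.
\end{lemma}
\begin{proof}
For an arc, place the points in the right order, very close together, and translate them.

For a face, fix a triangle $a_1a_2a_3$ and an interior point $q'$. For the $m$ points of the side from $a_i$ to $a_j$, fix numbers $t_1>\cdots>t_m>0$, and place the $l$th point at
\[
q'+\varepsilon t_l\,(a_i-q')+\varepsilon t_l^{-1}(a_j-q').
\]
For small $\varepsilon>0$, independently of $q'$, this side becomes a strictly convex chain inside the triangle $q'a_ia_j$, bent towards $q'$. The three sides then bound a pseudo-triangle. The weighted barycenter is $q'+\varepsilon\sum_i\kappa_i(a_i-q')$, where the $\kappa_i$ do not depend on $q'$ or $\varepsilon$. It equals $q$ when
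\[
q'=\frac{q-\varepsilon\sum_i\kappa_ia_i}{1-\varepsilon\sum_i\kappa_i},
\]
and this point is interior for small $\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:equi}
There are models for the hosts, and a map $p$ from the lifted points to $\RR^2$ that commutes with $\ZZ^2$, such that on each lifted host $p$ is the restriction of an affine map of the model.
\end{proposition}
\begin{proof}
Let $y$ be the circulation of Lemma~\ref{lem:sink}, extended by zero outside $K$. Write $y_v$ for the flow through a point $v$, and $y_f$ for the flow through a host $f$. For a host $f$ of $K$, let $q_j$ be the proportion of $y_f$ that goes to the $j$th corner. All the $q_j$ are positive. By Lemma~\ref{lem:model}, $f$ has a model in which the barycentric coordinates $b_j(v)$ of its points satisfy
\begin{equation}\label{eq:bary}
\sum_{v\text{ hosted by }f}y_v\,b_j(v)=y_f\,q_j .
\end{equation}
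For the other hosts choose any models. We must solve $p(v)=\sum_jb_j(v)\,p(u_j)$ for all $v$, where the $u_j$ are the corners of the host of $v$.

Let $p_0$ be any placement of the lifted points and hosts that commutes with $\ZZ^2$. Look for $p=p_0+\rho$ with $\rho$ periodic. The equations become $(I-A)\rho=d$. Here $A$ is the stochastic matrix on the points of the torus given by the $b_j$, and
\[
d(v)=\sum_jb_j(v)\,p_0(u_j)-p_0(v).
\]
The Markov chain $A$ has a unique closed class, formed by the points of $K$. By~\eqref{eq:bary}, the vector $(y_v)$ is stationary, so it spans the left kernel of $I-A$. The system is therefore solvable if $\sum_vy_v\,d(v)=0$. By~\eqref{eq:bary} again, this sum is the sum over the edges of $D$ of the flow times the displacement under $p_0$. That is the class of $y$, which is zero.
\end{proof}

\subsection{Properties of level sets}

We extend $p$ to a continuous map of the plane, which commutes with $\ZZ^2$ and is affine on each triangle of a periodic triangulation $\cT$.
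\begin{itemize}
\item For pseudo-triangulations, identify each face with its model, and triangulate the model by diagonals.
\item For segments, add a \emph{center} in each face of $\hat M^\infty$, join it by a \emph{spoke} to every angle of the face, and send it to the average of the images of the boundary vertices.
\end{itemize}

Fix a nonzero linear form $\ell$ on $\RR^2$, and let $\theta=\ell\circ p$. An edge, a face or an arc is \emph{level} if $\theta$ is constant on it. An edge leaving a vertex goes \emph{up} or \emph{down} if $\theta$ increases or decreases along it. We have the following two properties.
\begin{itemize}
\item[(L1)] A point whose host is not level has an edge going up and an edge going down within that host, boundary included. For an arc this is clear. For a face, the edges of $\cT$ in a big angle of the model positively span the plane.
\item[(L2)] From any point, a directed walk in the lift of $D$ leads to a point whose host is not level. Indeed, one can reach the lift of $K$ and then follow a directed cycle $C$ with $\ell([C])\neq0$.
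\end{itemize}

\begin{lemma}\label{lem:conn}
For every $t\in\RR$, the sets $\{\theta>t\}$ and $\{\theta<t\}$ are connected.
\end{lemma}
\begin{proof}
By (L1) and (L2), from any point there is a path of level edges followed by an edge going up. The same holds for a center, since either it has an edge going up or all its spokes are level. The increments of $\theta$ along edges take finitely many values. So every vertex of $\cT$ starts a path along which $\theta$ is nondecreasing and tends to $+\infty$.

Any $x$ with $\theta(x)>t$ is joined within $\{\theta>t\}$ to the highest vertex of a triangle containing $x$. Since $\theta-\ell$ is bounded, $\{\theta>t\}$ contains a half-plane, and the path from that vertex eventually enters it. So this set is connected. The other case is symmetric.
\end{proof}

Let $Z$ be a connected subgraph of $\cT$ made of level edges. An \emph{exit} of $Z$ is an angle of $Z$ that contains both an edge of $\cT$ going up and an edge of $\cT$ going down.

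\begin{lemma}\label{lem:exits}
\begin{itemize}
\item[(a)] If $Z$ is finite, then no four edges leaving $Z$ go alternately up, down, up, down in the cyclic order around $Z$. In particular $Z$ has at most two exits.
\item[(b)] If $Z$ is an infinite component of a $\ZZ^2$-invariant subgraph made of level edges, then $Z$ has no exit.
\end{itemize}
\end{lemma}
\begin{proof}
Let $t$ be the value of $\theta$ on $Z$.

(a) The sets $\{\theta>t\}$ and $\{\theta<t\}$ are connected and unbounded, so they lie in the outer face of $Z$. Suppose that four edges alternate. Join the two that go up by an arc in $\{\theta>t\}$, and close this arc through $Z$. The resulting curve separates the two edges that go down, contradicting Lemma~\ref{lem:conn}. Three exits would give at least three changes between up and down around $Z$, hence four.

(b) The graph $Z$ contains a lift $L$ of a non-contractible cycle. This line lies in a strip on which $\ell$ is bounded, and it separates the two half-planes outside the strip. By Lemma~\ref{lem:conn}, the sets $\{\theta>t\}$ and $\{\theta<t\}$ lie on opposite sides of $L$. But an angle of $Z$ lies on one side of $L$.
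\end{proof}

We also use the following criterion. Say that an edge of $\cT$ is \emph{folded} if the images of its two triangles lie on the same side of its image. If no triangle has a degenerate image and no edge is folded, then $p$ is a homeomorphism. Indeed, $p$ then induces a branched covering of the torus. This covering is homotopic to the identity, so it has degree one.

Finally, suppose that no triangle is degenerate and that an edge $uv$ is folded. Choose $\ell$ so that $uv$ is level and the third vertices of both of its triangles are higher. By Lemma~\ref{lem:exits}(a) applied to $Z=uv$,
\begin{equation}\label{eq:fold}
\text{at least one of $u$ and $v$ has no edge going down.}
\end{equation}

\subsection{Pseudo-triangulations: (iv) implies (i)}

\begin{claim}
For every $\ell\neq0$, no face of $\Minf$ is level.
\end{claim}
\begin{proofclaim}
Suppose that a face is level. Let $Z$ be the component containing its boundary in the graph of level edges of $\Minf$. By (L1), every vertex of $Z$ whose host is not level gives an exit of $Z$. If the host of a vertex of $Z$ is level, then its boundary lies in $Z$. So by (L2), $Z$ has an exit. By Lemma~\ref{lem:exits}, $Z$ is finite and has at most two exits.

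Let $S$ consist of the level faces whose boundary lies in $Z$, together with their vertices. By Lemma~\ref{lem:euler}, at least three edges of $X$ leave $S$. They start at three distinct vertices of $Z$ whose hosts are not level. This gives three exits, a contradiction.
\end{proofclaim}

Hence the affine map on each model is invertible, and no triangle is degenerate. By (L1), every vertex has an edge going down for every $\ell$. By~\eqref{eq:fold}, no edge is folded. So $p$ is a homeomorphism, and it sends each face to an affine image of its model. Every face is then a pseudo-triangle, and every vertex has a big angle in its host. This proves (i).

\subsection{Contact systems: (iv) implies (ii)}

Note that an arc is level as soon as one of its edges is level.

\begin{claim}\label{cl:touch}
For every $\ell\neq 0$, two arcs that touch are not both level.
\end{claim}
\begin{proofclaim}
Otherwise, let $Z$ be a component of the union of the level arcs that contains at least two arcs. By (L1), every end of an arc of $Z$ whose host is not level gives an exit. By (L2), such an end exists. So $Z$ is finite and has at most two exits, by Lemma~\ref{lem:exits}. But the number of these ends is the slack of the subgraph of $\Minf$ induced by the arcs of $Z$. This slack is at least $3$ by (C1), a contradiction.
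\end{proofclaim}

Every arc touches another arc. If $p$ collapsed an arc to a point, we could choose $\ell$ making both arcs level. So $p$ maps each arc bijectively to a segment, and arcs that touch have non-parallel images. The boundary of each face of $\hat M^\infty$ contains edges of two arcs that touch. Hence no face is level, and each center has a spoke going up and a spoke going down, for every $\ell$.

Let $\gamma$ be an arc, and choose $\ell$ so that $\gamma$ is level. By Claim~\ref{cl:touch} and (L1), both ends of $\gamma$ are exits of $\gamma$. Consider a triangle of $\cT$ formed by an edge of $\gamma$ and a center $z$. Suppose that it is degenerate. Then its spokes are level, and we let $Z$ be $\gamma$ together with one of them. The two ends of $\gamma$ still give exits of $Z$, since this spoke does not separate the two edges of the host at either end. The center $z$ gives a third exit, contradicting Lemma~\ref{lem:exits}(a). Every triangle of $\cT$ is of this form, so no triangle is degenerate.

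It remains to exclude folded edges. Suppose that an edge of $\gamma$ is folded. Choose the sign of $\ell$ so that the spokes of its two triangles go up from $\gamma$. These spokes leave $\gamma$ on opposite sides, and at each end of $\gamma$ an edge of the host goes down. This is an alternation around $\gamma$, which Lemma~\ref{lem:exits}(a) forbids.

Suppose now that a spoke $zu$ is folded, where $z$ is the center, and choose $\ell$ as in~\eqref{eq:fold}. The spoke $zu$ lies in a triangle with an edge of the host of $u$. This triangle is not degenerate, so the host of $u$ is not level. Then both $u$ and $z$ have an edge going down, which contradicts~\eqref{eq:fold}.

So $p$ is a homeomorphism that sends every arc to a segment. These segments form a periodic contact system whose contact map is $M$. This proves (ii) and completes the proof of Theorem~\ref{th:main}.\hfill$\Box$

\end{document}
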